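# Learning ω-regular languages in polynomial time from the outcomes of games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study active learning of ω-regular languages when a membership query is a finite game graph instead of an ultimately periodic word, and the teacher only reports who wins. We give a deterministic algorithm that, from such answers and a size bound, computes a minimal layered automaton for an arbitrary ω-regular language in polynomial time. It uses no equivalence queries, and it covers deterministic parity automata with any number of priorities. The same algorithm works with qualitative queries about Markov decision processes. As a consequence, the languages of infinite trees defined by ω-regular games are learnable in polynomial time from membership and equivalence queries. We also show that one-player graphs alone require exponential time. Our queries are stronger than membership queries for ultimately periodic words, and we do not settle the learning problem for those.

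## 1 Introduction

Deterministic ω-automata are a basic tool in synthesis and in the analysis of probabilistic systems [6], but they resist the methods that make finite automata learnable. Angluin's algorithm [2] identifies a DFA in polynomial time by discovering the classes of the Myhill/Nerode congruence. For an ω-regular language this congruence can have a single class although every automaton for the language is large.

Maler and Pnueli [13] extended Angluin's algorithm to weak automata. For general ω-regular languages, Angluin and Fisman [4] learn families of DFAs, which can be exponentially larger than deterministic parity automata (DPAs). Michaliszyn and Otop [14] obtain polynomial time with additional queries whose answers depend on the target automaton and not only on its language. Bohn and Löding [7] showed that assuming an informative right congruence does not make active learning easier. There has been more progress on passive learning [8, 12] and on canonical forms. Building on the minimization of history-deterministic co-Büchi automata [1], Casares, Löding and Walukiewicz [10] introduced *layered automata*. They generalize DPAs, can be exponentially smaller, and have a canonical minimal form.

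In this paper the learner may present the target language $L$ with a finite game and ask whether Eve can force the play into $L$. The answer is a single bit and depends only on $L$. An ultimately periodic word is the special case of a game without choices. Angluin, Antonopoulos and Fisman [3] considered the case in which only Adam has choices. This amounts to learning the language of infinite trees all of whose paths are in $L$, and they gave a polynomial time algorithm for weak $L$.

Two obstacles have to be overcome. First, the learner cannot steer the target into a state of its choice, since finite prefixes have no influence within a class of the right congruence. We leave this task to one of the players. She wins our games precisely if *some* state satisfies a given list of demands. The second obstacle is that successive answers may then refer to different states. We therefore repeat every successful demand in all later games. The answers become consistent with a single state, which is determined only in hindsight, and Angluin's algorithm can be run on that state.

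The resulting algorithm $\mathsf{Layers}$ computes a minimal layered automaton for $L$ in time polynomial in a given bound on its size (Theorem 7). One player can be replaced by coin flips. In that version the queries are qualitative questions about Markov decision processes (MDPs), which a teacher holding a DPA can answer in polynomial time [6]. With equivalence queries the size bound is not needed. This yields a polynomial time algorithm, in Angluin's standard model, for a class of tree languages that requires unboundedly many priorities (Corollary 8). Finally, without equivalence queries the second player cannot be dropped (Theorem 9).

These results concern a stronger teacher than the one in [7]. They do not decide whether DPAs can be learned in polynomial time from equivalence queries and membership queries for ultimately periodic words.

Section 2 contains the definitions. Section 3 develops the tests on which the learner is built, and Section 4 presents the learner. The lower bound is in Section 5, and we conclude in Section 6.

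## 2 Preliminaries

We fix a finite alphabet $\Sigma$ and an ω-regular language $L\subseteq\Sigma^\omega$. Let $L_x=L$ for even $x$ and $L_x=\Sigma^\omega\setminus L$ for odd $x$. We write $u\sim_L v$ if $u^{-1}L=v^{-1}L$.

A *transition system* (TS) has a finite set of states and a partial deterministic transition function. Its size is its number of states. A word is *readable* from $q$ if it labels a path starting in $q$, and $Y(q)$ is the set of finite words readable from $q$. A *component* is a strongly connected component with at least one transition, viewed as a TS with its internal transitions.

A *morphism* between two TS is a map $\pi$ on states that sends transitions to transitions with the same letter. We then say that $q$ is *over* $\pi(q)$. A *covering* is a surjective morphism with $Y(q)=Y(\pi(q))$ for all $q$. For a complete TS $T$ with an initial state, $T(u)$ is the state reached on $u$.

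**Layered automata.** A layered automaton $\mathcal T$ consists of TS $T_1,\dots,T_d$ and morphisms $\mu:T_{x+1}\to T_x$. The first layer is complete and has an initial state from which all its states are reachable. The size $|\mathcal T|$ is the sum of the sizes of the layers. For a state $q$ of any layer, $\mu_1(q)$ is the state of $T_1$ obtained by iterating $\mu$.

An *$x$-run* on $w\in\Sigma^\omega$ is given by a decomposition $w=uw'$ and a path in $T_x$ labeled $w'$ that starts in a state $q$ with $\mu_1(q)=T_1(u)$. An $(x+1)$-run *lifts* an $x$-run if from some position on its states are over those of the $x$-run. A run is *maximal* if it has no lift. Every word has a maximal run. We say that $\mathcal T$ *recognizes* $L$ if

$$w\in L_x \quad\text{whenever } w \text{ has a maximal } x\text{-run}.$$

These are the consistent layered automata of [10], described in terms of runs. Our proofs use only this definition.

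If $\mathcal T$ recognizes $L$, then $T_1(u)=T_1(v)$ implies $u\sim_L v$, so $\sim_L$ has at most $|\mathcal T|$ classes. A DPA with $m$ states and priorities $1,\dots,d$, accepting if the least priority seen infinitely often is even, gives a layered automaton of size at most $md$. Its layer $T_x$ keeps the transitions of priority at least $x$.

A finite path in $T_x$ is *blocking* if it is not the image of a path in $T_{x+1}$, where $T_{d+1}$ is empty. A run with infinitely many blocking segments is maximal. We call $\mathcal T$ *normal* if each layer $T_x$ with $x\ge2$ is a disjoint union of components, each of which contains a blocking path. A normal form of this kind also appears in [10]. The next two lemmas are proved in the appendix.

**Lemma 1.** *If $\mathcal T$ recognizes $L$, then so does a normal layered automaton with the same first layer and of size at most $|\mathcal T|$.*

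**Lemma 2.** *In a normal layered automaton of size at most $N$, every state of a layer $x\geq 2$ is the start of a blocking path of length at most $N^2$.*

**Queries.** An *arena* is a finite graph with an initial vertex in which every vertex has a successor and belongs to one of two players. Edges are labeled by $\Sigma\cup\{\varepsilon\}$, and every cycle contains a letter. Hence each play produces an infinite word. A *game query* asks whether Eve can force this word into $L$, whatever Adam does.

We usually call the players Prover and Refuter. A *game* $\Gamma$ is an arena together with an objective for Prover, which is $L$ or its complement. We put $\mathrm{win}(\Gamma)=1$ if she can enforce the objective and $\mathrm{win}(\Gamma)=0$ otherwise. By determinacy [9], one game query yields this value: for the complement, give Prover's vertices to Adam and negate the answer.

An *MDP query* is defined in the same way, except that Refuter chooses edges uniformly at random and $\mathrm{win}(\Gamma)=1$ means that Prover can achieve her objective with probability 1. Sections 3 and 4 apply to both meanings of $\mathrm{win}$.

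The game $u\Gamma$ first produces the finite word $u$ and then continues as $\Gamma$. Its value depends only on $\Gamma$ and the $\sim_L$-class of $u$. Let $Z$ be a finite nonempty set of words, given by a trim acyclic DFA. We write $\exists Z$ for the gadget in which Prover spells a word of $Z$, and $\forall Z$ for the one in which Refuter does. Then

$$\mathrm{win}(\exists Z\cdot\Gamma)=\max_{z\in Z}\mathrm{win}(z\Gamma),\qquad \mathrm{win}(\forall Z\cdot\Gamma)=\min_{z\in Z}\mathrm{win}(z\Gamma).$$

If we can test whether the sets $Z\cap v\Sigma^*$ and $\{v\}$ contain a word with some property, then we can find such a word in $Z$ letter by letter. We call this *prefix search*. A similar reduction from search to decision is used in [3].

## 3 Testing Algorithms

From now on the learner is given a number $n$ such that some layered automaton of size at most $n$ recognizes $L$. Let

$$N=n^2,\qquad M=2N^3.$$

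"Polynomial" always means polynomial in $n$ and $|\Sigma|$.

**Prefixes.** The learner approximates $\sim_L$ by an observation table whose experiments are games. It keeps a list $E$ of games, initially empty. The *row* of a word $u$ is $(\mathrm{win}(u\Gamma))_{\Gamma\in E}$.

The learner also keeps a prefix-closed set of access words with pairwise different rows. Whenever a one-letter extension of an access word has a new row, it becomes an access word. This defines a complete TS $R$ with one state $r$ for each access word $u_r$. The $a$-successor of $r$ is the state with the row of $u_ra$. The access words are pairwise inequivalent, so $|R|\le n$.

**Lemma 3.** *There is a procedure $\mathsf{Check}(r,\Gamma)$, polynomial also in the size of $\Gamma$, with the following behavior. If $\mathrm{win}(u\Gamma)$ is the same for all $u$ with $R(u)=r$, it returns this value. Otherwise it increases the size of $R$.*

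*Proof.* Let $V$ be the set of words of length less than $n^2$ that lead to $r$. The product of $R$ with the automaton of $\sim_L$-classes has at most $n^2$ states. So every word leading to $r$ is $\sim_L$-equivalent to a word in $V$. We query $\exists V\cdot\Gamma$ and $\forall V\cdot\Gamma$. If the answers agree, we return their value.

Otherwise prefix search gives a word $v=a_1\cdots a_m\in V$ with $\mathrm{win}(v\Gamma)\ne\mathrm{win}(u_r\Gamma)$. Following Rivest and Schapire [15], put $r_i=R(a_1\cdots a_i)$ and

$$f(i)=\mathrm{win}(u_{r_i}a_{i+1}\cdots a_m\Gamma).$$

Since $f(0)\neq f(m)$, we find an $i$ with $f(i)\ne f(i+1)$. We add the game $a_{i+2}\cdots a_m\Gamma$ to $E$. It separates $u_{r_i}a_{i+1}$ from $u_{r_{i+1}}$, and the old experiments separate $u_{r_i}a_{i+1}$ from all other access words. Hence $R$ gains a state. ∎

Whenever $R$ grows, the learner discards everything except the table and restarts. This happens fewer than $n$ times. In the rest of this section $R$ is fixed, and we consider only calls of $\mathsf{Check}$ that return a value.

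For the analysis, take a layered automaton $\mathcal T^\circ$ of minimal size for $L$. Multiply each layer by $R$, keeping the pairs $(q,r)$ for which $(\mu_1(q),r)$ is reachable in the product of the first layer with $R$. This does not change the runs. Applying Lemma 1, we obtain a normal layered automaton $\mathcal T$ for $L$ with

$$|\mathcal T|\le N \quad\text{and a covering}\quad \rho:T_1\to R,\quad \rho(T_1(u))=R(u).$$

The learner does not know $\mathcal T$.

**Demands.** The learner constructs *nodes*. A node of level $x$ is a strongly connected TS $P$ with at least one transition, together with a morphism $\rho_P:P\to R$. The nodes of level 1 are the components of $R$.

Every node will have an *anchor*. This is a part $K$ of $T_x$ with a covering $\pi:K\to P$ such that $\rho_P\circ\pi=\rho\circ\mu_1$. For $x=1$, the anchor consists of the states of $T_1$ over $P$ and the transitions between them. For $x\ge2$, it is a component of $T_x$. In particular, $|P|\le N$.

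Fix such a node $P$ and a state $p$ of $P$. A *candidate at $p$* is a state $s$ of $T_{x+1}$ with $\mu(s)\in K$ and $\pi(\mu(s))=p$. The component of a candidate is mapped into $K$, so $Y(s)\subseteq Y(p)$.

A *demand* is a gadget $\exists Z$ or $\forall Z$ with $Z\subseteq Y(p)$. A candidate $s$ *meets* $\exists Z$ if $Z\cap Y(s)\neq\emptyset$, and it meets $\forall Z$ if $Z\subseteq Y(s)$. For a nonempty list $D$ of demands, the game $\Gamma(p,D)$ repeats the following round forever.

1. Refuter selects a demand from $D$.
2. The gadget of this demand is played and produces a word $z$.
3. Prover spells a word $z'$ with $1\le|z'|\le M$ such that $zz'$ leads from $p$ to $p$ in $P$.

Prover's objective is $L_{x+1}$. The third step is always possible because $P$ is strongly connected. The arena stores the current state of $P$, and its size is polynomial in $n$, $|\Sigma|$ and the size of $D$. We abbreviate $\mathsf{Check}(\rho_P(p),\Gamma(p,D))$ by $\mathsf{Test}(p,D)$.

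**Lemma 4.** *$\mathsf{Test}(p,D)$ returns 1 if and only if some candidate at $p$ meets all demands in $D$.*

*Proof.* By Lemma 3, we may evaluate $\Gamma(p,D)$ after any prefix that leads to $\rho_P(p)$ in $R$.

Suppose that a candidate $s$ meets all demands. Choose a prefix $u$ with $T_1(u)=\mu_1(s)$. Prover makes each round a closed path at $s$ in $T_{x+1}$. In step 2 she can ensure $z\in Y(s)$. In step 3 she plays a blocking path of length at most $N^2$, which exists by Lemma 2, and then a nonempty path of length at most $N$ back to $s$. This is a legal move, since closed paths at $s$ project to closed paths at $p$. Every resulting word has a maximal $(x+1)$-run and thus belongs to $L_{x+1}$.

Now suppose that no candidate meets all demands. Choose $k\in K$ over $p$ and a prefix $u$ with $T_1(u)=\mu_1(k)$. Because $\pi$ is a covering, every play has an $x$-run in $K$ that starts in $k$.

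At the beginning of a round, every state $s$ of $T_{x+1}$ over the current state of this run is a candidate at $p$. It therefore fails some demand. By selecting that demand, and spelling a suitable word if it is universal, Refuter makes $z$ unreadable from $s$. So in one round he can end any one of the paths of $T_{x+1}$ that accompany the run. In a block of $N$ rounds he can end all paths that were present at the beginning of the block. Repeating this makes the $x$-run maximal, so the word belongs to $L_x$ and Prover loses.

If Refuter moves randomly, he makes the required moves in a block with probability at least a fixed positive constant, whatever the history and Prover's strategy. Almost surely this happens in infinitely many blocks, and again the $x$-run is maximal. ∎

**Learning one component.** Lemma 4 only tells us that a suitable candidate exists. To make all answers refer to the same one, we keep a list $D$ that is met by some candidate and use the following operation.

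> $\mathsf{Try}(\Delta)$: if $\mathsf{Test}(p,D\cup\{\Delta\})=1$, add the demand $\Delta$ to $D$ and answer yes. Otherwise answer no.

Let $S$ be the set of candidates that meet the current list. It can only shrink, and it never becomes empty. Moreover:

$(*)$ For every $s\in S$, each call $\mathsf{Try}(\Delta)$ made so far was answered yes if and only if $s$ meets $\Delta$.

Indeed, accepted demands are in $D$. A rejected demand was met by no member of $S$ at the time of the call.

**Example 5.** Let $L\subseteq\{a,b,c\}^\omega$ consist of the words with finitely many $a$ or finitely many $b$. The first layer has one state. The second has a state $s_1$ with loops on $a,c$ and a state $s_2$ with loops on $b,c$. Each of the demands $\forall\{a\}$ and $\forall\{b\}$ can be met. Once $\mathsf{Try}(\forall\{a\})$ has succeeded, however, $\mathsf{Try}(\forall\{b\})$ fails, and all further answers describe $s_1$.

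**Lemma 6.** *Let $D_0$ be a list of polynomial size that is met by some candidate at $p$. A polynomial time procedure $\mathsf{Child}(p,D_0)$ computes a node $H$ of level $x+1$ with a morphism $\nu:H\to P$ and $\rho_H=\rho_P\circ\nu$. This node is anchored at the component $U$ of a candidate that meets $D_0$, by a covering $\pi':U\to H$ with $\nu\circ\pi'=\pi\circ\mu$.*

*Proof.* Start with $D=D_0$. We run Angluin's algorithm [2] for the language $Y(s)$ of a candidate $s\in S$. This language has a complete DFA with at most $N+1$ states. For such a target, the algorithm returns the minimal DFA, proposes only DFAs with at most $N+1$ states, and runs in time polynomial in $N$, $|\Sigma|$ and the length of the counterexamples.

A membership query $y$ is answered no if $y\notin Y(p)$, and by $\mathsf{Try}(\forall\{y\})$ otherwise.

Consider an equivalence query for a DFA $A$, and let $m=(N+1)^2$. If $A$ accepts a word outside $Y(p)$, we return a shortest such word, which has length at most $m$. Otherwise let

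$$Z_+=\{y\in L(A):|y|\le m\},\qquad Z_-=\{y\in Y(p)\setminus L(A):|y|\le m\}.$$

Both sets have acyclic DFAs of polynomial size. Two inequivalent DFAs with at most $N+1$ states differ on a word of length at most $m$. Hence $L(A)=Y(s)$ if and only if $s$ meets $\forall Z_+$ and does not meet $\exists Z_-$, where a condition on an empty set is omitted. We check both conditions with $\mathsf{Try}$. If one is violated, prefix search with $\mathsf{Try}$ produces a counterexample.

By $(*)$, at every moment all answers given so far are those of a correct teacher for $Y(s)$, for each $s$ in the current nonempty set $S$. The time bound of Angluin's algorithm therefore applies, and $D$ remains of polynomial size. On termination we have the minimal DFA of $Y(s)$ for some $s\in S$.

From this DFA and $P$ we build $H$. Its states are the pairs

$$\bigl(y^{-1}Y(s),\ \delta_P(p,y)\bigr),\qquad y\in Y(s),$$

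where $\delta_P(p,y)$ is the state reached from $p$ on $y$. The pair for $y$ has an $a$-transition to the pair for $ya$ whenever $ya\in Y(s)$. Let $\nu$ be the second projection.

If $y$ leads from $s$ to $s'$, then the pair for $y$ equals $(Y(s'),\pi(\mu(s')))$. So $s'\mapsto(Y(s'),\pi(\mu(s')))$ is a covering from the component $U$ of $s$ onto $H$, with the required property. In particular, $H$ is strongly connected and has a transition. ∎

## 4 Active Learning

The learner constructs its automaton one layer at a time. The nodes that $\mathsf{Child}$ produces for a node $P$ are the *children* of $P$. To find a new child, the learner asks for a candidate that can read something that no known child can.

For a state $h$ of a child of $P$ with $\nu(h)=p$, let

$$Z_h=\{y\in Y(p)\setminus Y(h):|y|\le M\}.$$

The list $\mathsf{New}(p)$ consists of $\forall\{\varepsilon\}$ and the demands $\exists Z_h$ for all such states $h$ found so far. If some $Z_h$ is empty, we regard $\mathsf{Test}(p,\mathsf{New}(p))$ as 0 without asking a query.

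```
Algorithm Layers
Input:  the alphabet Σ and the bound n
Output: a layered automaton for L

initialize the table that defines R
(restart from the next line whenever R grows)
put the components of R into a queue, as nodes of level 1
while the queue is not empty:
    remove a node P from the queue
    for each state p of P:
        while Test(p, New(p)) = 1:
            H := Child(p, New(p))
            record H as a child of P and add it to the queue
return the automaton with first layer R whose layer x ≥ 2
       is the disjoint union of the nodes of level x
```

The morphisms between the layers of the output are the maps $\nu$.

**Theorem 7.** *Suppose that $L$ is recognized by a layered automaton of size at most $n$. Given $n$, and using only game queries or only MDP queries, the deterministic algorithm $\mathsf{Layers}$ computes a layered automaton of minimal size for $L$ in time polynomial in $n$ and $|\Sigma|$.*

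*Proof.* We show termination, correctness and minimality in this order.

*Termination.* Consider the computation between two restarts, with $\mathcal T$ as in Section 3. By Lemmas 4 and 6, every node has an anchor. We claim that different nodes of the same level have disjoint anchors.

This is clear for level 1. Children of different nodes have anchors over disjoint parts of the previous layer. Now let $U$ be the anchor of a child of $P$, with covering $\pi'$, and let $s\in U$ be a candidate at $p$. Then $h=\pi'(s)$ satisfies $\nu(h)=p$ and $Y(h)=Y(s)$. So $s$ does not meet $\exists Z_h$, and $U$ is never the anchor of a later child of $P$. This proves the claim.

It follows that $R$ and the nodes of levels at least 2 together have at most $|\mathcal T|\le N$ states. Hence there are polynomially many calls of $\mathsf{Test}$ and $\mathsf{Child}$, each with a list of polynomial size. There are fewer than $n$ restarts, and each adds to $E$ one game of polynomial size. The total time is polynomial.

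*Correctness.* Let $\mathcal H$ be the output, and let $w$ have a maximal $x$-run in $\mathcal H$. From some position on, this run stays in a node $P$. Assume for a contradiction that $w\in L_{x+1}$. Take a maximal run of $\mathcal T$ on $w$, say in layer $j$. Then $L_j=L_{x+1}$.

Let $C$ be the part of $T_j\times P$ formed by the transitions that the two runs jointly use infinitely often. It is strongly connected and has at most $N^2$ states. Choose a prefix $u$ of $w$ after which the joint run stays in $C$, and let $(t,p)$ be the state reached after $u$. Then $T_1(u)=\mu_1(t)$ and $R(u)=\rho_P(p)$. We show that Prover wins $u\Gamma(p,\mathsf{New}(p))$, for the list with which the inner loop for $p$ ended.

First, let $h$ be a state of a child $H$ of $P$ with $\nu(h)=p$. The suffix of $w$ after $u$ is not readable from $h$, since otherwise the $x$-run would have a lift. Thus some finite word is readable in $C$ from $(t,p)$ but not from $h$. The proper prefixes of a shortest such word lead to pairwise different states of $T_j\times H$, because these states determine the state of $C$. Its length is therefore at most $N^2$, and it belongs to $Z_h$. In particular, $Z_h$ is nonempty.

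Second, let $(t',p')$ be any state of $C$, and let $t''$ be a state of $T_{j+1}$ over $t'$. The joint run visits $(t',p')$ after $u$, and the $j$-run is maximal. So some word is readable in $C$ from $(t',p')$ but not from $t''$. A shortest one has length at most $N^2$, now by counting states of $T_{j+1}\times P$. Treating the at most $N$ states over $t'$ one after another, we obtain a path in $C$ from $(t',p')$ of length at most $N^3$ whose projection to $T_j$ is blocking.

Prover now makes each round a closed path at $(t,p)$ in $C$. She answers a demand $\exists Z_h$ by the first observation. In step 3 she plays a path given by the second observation and returns to $(t,p)$ by a nonempty path. This takes at most $N^3+N^2\le M$ letters. Every resulting word has a maximal $j$-run in $\mathcal T$, so it lies in $L_j=L_{x+1}$.

Thus all $Z_h$ are nonempty and Prover wins after the prefix $u$. But the loop ended because $\mathsf{Test}$ returned 0, which by Lemma 3 means that she wins after no prefix leading to $\rho_P(p)$. This contradiction shows that $\mathcal H$ recognizes $L$.

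*Minimality.* Since $\mathcal H$ recognizes $L$, words reaching the same state of $R$ are $\sim_L$-equivalent. The access words are pairwise inequivalent, so the final $R$ is the automaton of $\sim_L$-classes. The state of the first layer of $\mathcal T^\circ$ then determines the state of $R$, and the product in Section 3 adds no states. Hence $|\mathcal H|\le|\mathcal T|\le|\mathcal T^\circ|$. ∎

In particular, given a size bound, the language of a deterministic Büchi, generalized Büchi or parity automaton is learned in polynomial time. For a Rabin automaton the guarantee refers to the size of a layered automaton, which can be exponential in the number of Rabin pairs.

**Languages of infinite trees.** A *game tree* is a full infinite binary tree in which each node is labeled by an owner, Eve or Adam, and by an element of $\Sigma\cup\{\varepsilon\}$. The players construct a branch, and Eve wins if its letters form an infinite word in $L$. Let $W(L)$ be the set of game trees on which Eve has a winning strategy.

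This is a regular tree language. For parity conditions, its restriction to trees without $\varepsilon$ gives the game languages that require unboundedly many priorities even for alternating tree automata [5]. As in [3], membership queries are posed for regular trees, represented by finite graphs.

An equivalence query proposes $W(L(\mathcal H))$ for a layered automaton $\mathcal H$. Here $L(\mathcal H)$ is the set of words for which the largest index of a layer containing a run is even. This language is ω-regular for every $\mathcal H$, and it equals $L$ if $\mathcal H$ recognizes $L$.

**Corollary 8.** *The tree languages $W(L)$, for ω-regular $L$, are learnable from membership and equivalence queries in deterministic time polynomial in $|\Sigma|$ and the size $n$ of a minimal layered automaton for $L$. The learner need not know $n$. It asks at most $\lceil\log_2 n\rceil+1$ equivalence queries and does not use the counterexamples.*

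*Proof.* An arena is turned into a regular game tree with the same winner by moving letters onto new nodes, splitting large out-degrees with $\varepsilon$-nodes, and duplicating single successors. So membership queries answer game queries.

Run $\mathsf{Layers}$ with the bounds $1,2,4,\dots$, abandoning an attempt if it exceeds its time bound or cannot be continued. Submit each output as an equivalence query. By Theorem 7, the first bound that is at least $n$ succeeds. ∎

## 5 One-Player Queries

A *one-player query* is a game query in which all vertices have the same owner. It asks whether some path, or whether every path, of a finite graph produces a word in $L$. This includes ultimately periodic words and the queries of [3]. We show that Theorem 7 fails for these queries. The languages are variants of the permutation languages of Kuperberg and Skrzypczak [11].

**Theorem 9.** *A deterministic algorithm that identifies every language with a layered automaton of size at most $n$ from one-player queries needs time $2^{\Omega(\sqrt n)}$. This holds for automata with two layers over a four-letter alphabet.*

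*Proof.* Let $k$ be divisible by 4, and let $\Sigma=\{a,b,c,\#\}$. Define a TS $B$ with states $1,\dots,k$. The letter $a$ acts as a cyclic shift, $b$ swaps 1 and 2, and $c$ is the identity. The letter $\#$ fixes the states in $I_0=\{1,\dots,k/2\}$ and is undefined on the others. Let $\theta$ be the permutation that swaps $i$ and $i+k/2$ for all $i\in I_0$.

For each permutation $\sigma$, choose words $w_\sigma,w'_\sigma\in\{a,b\}^*$ of length $O(k^2)$ that act as $\sigma$ and $\theta\circ\sigma^{-1}$, respectively. Put

$$z_{\sigma,\tau}=w_\sigma\,c\,w'_\tau\,\#,\qquad z_\sigma=z_{\sigma,\sigma}.$$

Let $K_0$ be the set of infinite words with a suffix that is readable from some state of $B$, and let $K_\sigma=K_0\cup\Sigma^*z_\sigma^\omega$. The word $z_\sigma z_\sigma$ is not readable in $B$, so $K_\sigma\neq K_0$. The sets $\Sigma^*z_\sigma^\omega$ are pairwise disjoint.

All these languages have layered automata of size $O(k^2)$. The first layer has one state. The second consists of $B$ and, for $K_\sigma$, a cycle labeled $z_\sigma$. We show that a query with $g$ vertices distinguishes $K_0$ from at most $g^3\,2^{-k/4}\,k!$ of the languages $K_\sigma$.

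Consider a query asking whether all paths are in the language. If the answer for $K_0$ is yes, it is yes for every $K_\sigma$. Otherwise some path lies outside $K_0$, and this path belongs to at most one $K_\sigma$.

Now consider a query asking whether some path is in the language. We may assume that no path produces a word in $K_0$. For vertices $v,v',v''$, let $F(v,v',v'')$ be the set of all $\sigma$ for which $w_\sigma c$ labels a path from $v$ to $v'$ and $w'_\sigma\#$ labels a path from $v'$ to $v''$. Call a set of permutations *large* if it has more than $2^{-k/4}k!$ elements.

We claim that if $F$ is large and $I\subseteq I_0$ has at least $k/4$ elements, then the words $z_{\sigma,\tau}$ with $\sigma,\tau\in F$ lead in $B$ from $I$ to at least $k/4$ different states of $I_0$. Otherwise some $J\subseteq I_0$ with $|J|\ge k/4$ is not reached. The word $z_{\sigma,\tau}$ leads from $i$ to $j\in I_0$ exactly if $\sigma(i)=\tau(\theta(j))$. So the sets

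$$\bigcup_{\sigma\in F}\sigma(I)\qquad\text{and}\qquad\bigcup_{\tau\in F}\tau(\theta(J))$$

are disjoint, and one of them has at most $k/2$ elements. At most a fraction $2^{-k/4}$ of all permutations map a given set of at least $k/4$ points into a given set of at most $k/2$ points. This contradicts largeness and proves the claim.

Suppose that some path produces a word in $\Sigma^*z_\sigma^\omega$ and that every set $F(v,v',v'')$ containing $\sigma$ is large. Each period of this path passes through a triple with a large set $F$. It can be replaced by any $z_{\sigma',\tau'}$ with $\sigma',\tau'\in F$ without changing its end vertices. By the claim, any finite number of consecutive periods can be replaced so that their concatenation is readable in $B$. König's lemma gives a path that produces a word in $K_0$, a contradiction.

Hence each $\sigma$ that changes the answer lies in one of at most $g^3$ sets that are not large. This proves the bound.

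If the learner identifies $K_0$ in time $t$, its queries distinguish $K_0$ from at most $t^3\,2^{-k/4}\,k!$ of the languages $K_\sigma$. They must distinguish it from all $k!$ of them. Thus $t\ge2^{k/12}$, and we may take $k=\Theta(\sqrt n)$. ∎

## 6 Conclusion

We have shown that the outcomes of polynomially many small games, or qualitative answers about MDPs, determine a minimal layered automaton for any ω-regular language, and that this automaton can be computed in polynomial time. With a size bound no equivalence queries are needed, whereas one-player graphs then require exponential time. For trees, this gives polynomial time learning in the standard model for the game languages of all ω-regular winning conditions.

The algorithm uses Prover to return to one and the same hidden state after every test. A learner restricted to ultimately periodic words has to spell out these returns itself, and our argument does not show how to find them. It would also be interesting to obtain a bound that is polynomial in the size of a deterministic Rabin automaton.

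## A Normal Layered Automata

### A.1 Full proof of Lemma 1

In each layer $x\ge2$, delete all states and transitions that do not belong to a component. Morphisms map components into components, and every infinite path eventually stays in a component. So the runs are unchanged up to finite prefixes.

Suppose that a component $U$ of a layer $x\ge2$ contains no blocking path. By König's lemma, every run in $U$ has a lift. Delete $U$ and all components of layer $x+1$ over it. Move each component of a layer $j\ge x+2$ that projects to $U$ into layer $j-2$. The components that arrive in layer $x$ are attached to layer $x-1$ by $\mu^3$.

We check that the new automaton recognizes $L$. Runs outside layer $x-1$ have the same lifts as before, and the parity of their layer is unchanged. Consider a maximal run $\alpha$ in layer $x-1$ of the new automaton, on a word $w$. If $\alpha$ was maximal before, then $w\in L_{x-1}$.

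Otherwise $\alpha$ had a lift in $U$, which in turn had a lift $\beta$ in layer $x+1$. The run $\beta$ was maximal, because a lift of $\beta$ would now be a lift of $\alpha$. Therefore $w\in L_{x+1}=L_{x-1}$.

Each such step decreases the size and preserves the first layer. The process ends with a normal automaton. ∎

### A.2 Full proof of Lemma 2

Let $s$ belong to a component $U$ of $T_x$, and let $s'$ be a state of $T_{x+1}$ over $s$. Going from $s$ to the start of a blocking path of $U$ and following that path gives a word in $Y(s)\setminus Y(s')$. The proper prefixes of a shortest such word lead from $s'$ to pairwise different states, so its length is at most $N$.

There are at most $N$ states over $s$. Treat them one after another. If the path from the current one has survived the word constructed so far, append a word of length at most $N$ that ends it and remains readable in $U$. The result is a blocking path from $s$ of length at most $N^2$. ∎
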